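\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\theoremstyle{plain}
	\newtheorem{thm}{Theorem}[section]
	\newtheorem{prp}[thm]{Proposition}
	\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
	\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
	\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\SU}{\mathrm{SU}}

\begin{document}
\title{Moore spaces and $A_n$-types of gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$A_n$-map, gauge group, adjoint group bundle, Moore space, profinite integer}
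\subjclass[2010]{54C35 (primary), 55P45, 55R10 (secondary)}
\begin{abstract}
We give a short proof of Tsutaya's criterion, in terms of greatest common divisors, for gauge groups over a sphere to be $A_n$-equivalent.
We extend the given bundles to a single bundle over a Moore space, and obtain the equivalence by extending gauge transformations from one sphere and restricting them to another.
Neither localization nor the classification of fiberwise $A_n$-spaces is used.
\end{abstract}
\maketitle

\section{Introduction}
Stasheff \cite{Sta63} introduced \textit{$A_n$-maps} between topological monoids, which preserve products of at most $n$ factors up to coherent homotopy.
They give a sequence of equivalence relations on topological groups, running from homotopy equivalence ($n=1$) and $H$-equivalence ($n=2$) to equivalence as loop spaces ($n=\infty$).

We consider these relations for the \textit{gauge group} $\G(P)$, the group of automorphisms of a principal $G$-bundle $P$.
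Kono \cite{Kon91} found that the homotopy type of the gauge group of the $\SU(2)$-bundle over $S^4$ with second Chern number $k$ is classified by the greatest common divisor $(12,k)$.
For a fixed compact connected Lie group and a fixed finite base complex, finiteness of the number of $A_n$-types is due to Crabb and Sutherland \cite{CS00} for $n\leq 2$ and to Tsutaya \cite{Tsu12} for all finite $n$.

Hamanaka and Kono \cite[Lemma 3.2]{HK06} gave a method to deduce a homotopy equivalence of gauge groups from an equality of greatest common divisors.
Its $A_n$-version is the main theorem of Tsutaya's paper \cite[Theorem 1.1]{Tsu15}.
Our aim is to give a simpler proof of that theorem.

\begin{thm}[Tsutaya]\label{thm}
Suppose that a compact connected Lie group $G$ is rationally equivalent to $S^{2n_1-1}\times\cdots\times S^{2n_\ell-1}$, where $n_1\leq\cdots\leq n_\ell$.
Let $r\geq 2n_\ell$ and $\epsilon\in\pi_{r-1}(G)$, and write $P_k\to S^r$ for the principal $G$-bundle corresponding to $k\epsilon$.
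If $N,k,k'$ are integers such that $\ad P_N$ is $A_n$-trivial and $(N,k)=(N,k')$, then there is an $A_n$-equivalence $\G(P_k)\to\G(P_{k'})$.
\end{thm}

The proof in \cite{Tsu15} constructs a classifying space for framed fiberwise $A_n$-spaces and studies its localizations.
This gives equivalences at two complementary sets of primes, which are then glued over the rationalization by means of homotopy pullbacks of $A_n$-spaces.
Projective spaces were used to study the hypothesis on $\ad P_N$ in \cite{KK10}, \cite{KT16} and \cite{Tsu16}, but we know of no other proof of the theorem.

Our proof goes as follows.
We construct a bundle $R$ over a Moore space $Z$ which restricts to $P_k$, $P_{k'}$ and $P_N$ on three spheres $X,X',Y\subset Z$.
The homology groups of $(Z,X\vee Y)$ and $(Z,X'\vee Y)$ are $\Q$-vector spaces.
By obstruction theory, a gauge transformation over $X\vee Y$ or over $X'\vee Y$ then extends over $Z$, uniquely up to a weakly contractible choice.
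Given a gauge transformation over $X$, we extend it over $Y$ using the $A_n$-triviality of $\ad P_N$, extend the result over $Z$, and restrict to $X'$.
This is the required equivalence.
The construction never composes or inverts general $A_n$-maps.
It needs one lifting lemma for $A_n$-maps (Section \ref{anmaps}), two lemmas on gauge groups (Section \ref{gauge}) and the space $Z$ (Section \ref{types}), and we prove all of these.

Several ingredients have precedents.
The induction in Lemma \ref{lifting} is the usual one; compare \cite[Theorem 3.17]{BV73} and \cite[Lemma 3.2]{Tsu15}.
Lemma \ref{section} is a strict form of the easy half of a theorem of Kishimoto and Kono \cite{KK10}.
Lemma \ref{restriction} is a twisted form of the contractibility of spaces of maps out of rational spaces, familiar from the theory of phantom maps \cite{Zab87}.
The choice of a unit at each prime goes back to \cite{HK06}, and Membrillo-Solis \cite{Mem19} used changes of basis over $\Z$ to compare gauge groups over wedges of spheres.
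What we add is the pair $(Z,R)$, which realizes a change of basis over the profinite integers, and the comparison of gauge groups through it.
The application to $\SU(2)$ in \cite[Theorem 1.2]{Tsu15} also requires estimates of the least possible $N$, which we do not revisit.

\textbf{All spaces, products and mapping spaces are taken to be compactly generated.}
An \textit{acyclic fibration} means a Hurewicz fibration which is a weak homotopy equivalence.
Such maps are stable under pullback.

\section{Lifting of $A_n$-maps}\label{anmaps}
We use the same definition of $A_n$-maps as \cite{Tsu15}, specialized to topological groups.
Let $\mathcal{K}_i$ be the associahedra and $\J_i$ the multiplihedra \cite{IM89}.
The space $\J_i$ is an $(i-1)$-disk with degeneracy maps $d_j:\J_i\to\J_{i-1}$, and its boundary is the union of the faces
\begin{align*}
\delta_j&:\J_{i-t+1}\times\mathcal{K}_t\to\J_i &&(t\geq 2,\ 1\leq j\leq i-t+1),\\
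\delta&:\mathcal{K}_t\times\J_{i_1}\times\cdots\times\J_{i_t}\to\J_i &&(t\geq 2,\ i_1+\cdots+i_t=i).
\end{align*}

\begin{dfn}\label{anmap}
An \textit{$A_n$-map} $f:H\to K$ between topological groups is a family of maps $\{f_i:\J_i\times H^i\to K\}_{i=1}^n$ such that $f_1(1)=1$ and, for $i\geq 2$,
\begin{enumerate}
\item
$f_i(\delta_j(\rho,\tau);x_1,\ldots,x_i)=f_{i-t+1}(\rho;x_1,\ldots,x_j\cdots x_{j+t-1},\ldots,x_i)$ for $\tau\in\mathcal{K}_t$,
\item
$f_i(\delta(\tau,\rho_1,\ldots,\rho_t);\mathbf{x}_1,\ldots,\mathbf{x}_t)=f_{i_1}(\rho_1;\mathbf{x}_1)\cdots f_{i_t}(\rho_t;\mathbf{x}_t)$ for $\mathbf{x}_m\in H^{i_m}$,
\item
$f_i(\rho;x_1,\ldots,x_i)=f_{i-1}(d_j\rho;x_1,\ldots,x_{j-1},x_{j+1},\ldots,x_i)$ if $x_j=1$.
\end{enumerate}
It is an \textit{$A_n$-equivalence} if $f_1:H\to K$ is a pointed homotopy equivalence.
\end{dfn}

A homomorphism $h$ is an $A_n$-map with $h_i(\rho;x_1,\ldots,x_i)=h(x_1\cdots x_i)$.
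An $A_n$-map can be composed with a homomorphism on either side, by applying the homomorphism to the values or to the arguments of each $f_i$.

\begin{lem}\label{lifting}
Let $\lambda:K\to L$ be a homomorphism which is an acyclic fibration, and let $H$ be a well-pointed topological group of the homotopy type of a CW complex.
Then for every $A_n$-map $f:H\to L$ there is an $A_n$-map $\tilde f:H\to K$ with $\lambda\circ\tilde f_i=f_i$ for all $i$.
\end{lem}
\begin{proof}
We first recall why $\lambda$ has the lifting property for a closed cofibration $A\subset B$ between spaces of CW homotopy type.
The map
\[
\Map(B,K)\to\Map(B,L)\times_{\Map(A,L)}\Map(A,K)
\]
is a Hurewicz fibration \cite{Str68}.
It is a weak equivalence because $\Map(A,-)$ and $\Map(B,-)$ preserve acyclic fibrations.
Hence it is surjective, which is the lifting property.

Let $H^{[i]}\subset H^i$ be the set of tuples with some entry equal to $1$, and put
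\[
A=(\partial\J_i\times H^i)\cup(\J_i\times H^{[i]})\subset B=\J_i\times H^i.
\]
By the assumptions on $H$, this is a closed cofibration between spaces of CW homotopy type.
Suppose that $\tilde f_j$ has been constructed for $j<i$.
The conditions of Definition \ref{anmap} prescribe $\tilde f_i$ on $A$ in terms of these maps.
The prescriptions agree on overlaps, by the relations among the face and degeneracy maps.
Since $\lambda$ is a homomorphism, they define a lift of $f_i|_A$.
Extend it to a lift $\tilde f_i$ of $f_i$ on $B$.
\end{proof}

\section{Restriction of gauge transformations}\label{gauge}
From now on, $G$ and $r$ are as in Theorem \ref{thm}.
We may assume that $G$ is nontrivial, so that $r\geq 2$.
By Serre's theorem and the inequality $r\geq 2n_\ell$,
\begin{equation}\label{finite}
\text{$\pi_q(G)$ is finitely generated for all $q$, and finite for $q\geq r$.}
\end{equation}

For a principal $G$-bundle $P$ over a pointed CW complex, let $\ad P$ be the bundle of groups associated with the conjugation action of $G$ on itself.
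We identify $\G(P)$ with the group of sections of $\ad P$.
A point of $P$ over the basepoint $z_0$ identifies $(\ad P)_{z_0}$ with $G$, and gives the evaluation homomorphism $\ev:\G(P)\to G$.
When the base is a sphere, $\G(P)$ is a metrizable Banach manifold.
It is therefore an absolute neighborhood retract \cite{Pal66}, so it is well-pointed and has the homotopy type of a CW complex.

\begin{dfn}\label{trivial}
A \textit{fiberwise $A_n$-map} $\theta:S^r\times G\to\ad P$ is a continuous family of $A_n$-maps $\theta^z:G\to(\ad P)_z$, $z\in S^r$.
The bundle $\ad P$ is \textit{$A_n$-trivial} if there is such a family for which $\theta^{z_0}$ is homotopic to $\mathrm{id}_G$ through $A_n$-maps.
\end{dfn}

\begin{rem}
This is the framed triviality of \cite[Section 6]{Tsu15} written out, the homotopy being the compatibility with the framings.
The unframed notion of \cite{KK10} is no weaker: given any fiberwise $A_n$-equivalence $\theta$, precompose it with a homotopy inverse of the $A_n$-equivalence $\theta^{z_0}$ \cite[Chapter V]{BV73}.
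\end{rem}

\begin{lem}\label{section}
If $P$ is a bundle over $S^r$ and $\ad P$ is $A_n$-trivial, then there is an $A_n$-map $s:G\to\G(P)$ such that
\[
\ev(s_i(\rho;g_1,\ldots,g_i))=g_1\cdots g_i\qquad(1\leq i\leq n).
\]
\end{lem}
\begin{proof}
Form $W=S^r\cup[0,1]$ by identifying $0$ with $z_0$, and take $1$ as its basepoint.
Let $c:W\to S^r$ collapse the interval.
The family $\theta$ on $S^r$ and the homotopy of Definition \ref{trivial} on $[0,1]$ form a family of $A_n$-maps from $G$ to the fibers of $\ad(c^*P)$, which is $\mathrm{id}_G$ at the basepoint.
Pull it back along a pointed map $\omega:S^r\to W$ such that $c\omega$ has degree one.
Since $(c\omega)^*P\cong P$ as pointed bundles, we may thus assume that $\theta^{z_0}=\mathrm{id}_G$ as an $A_n$-map.
Now put $s_i(\rho;g_1,\ldots,g_i)(z)=\theta^z_i(\rho;g_1,\ldots,g_i)$.
\end{proof}

\begin{lem}\label{restriction}
Let $(Z,A)$ be a CW pair whose integral homology is a $\Q$-vector space $V$ concentrated in degree $r$.
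For any principal $G$-bundle $R$ over $Z$, the restriction $\G(R)\to\G(R|_A)$ is an acyclic fibration.
\end{lem}
\begin{proof}
It is a Hurewicz fibration because $A\subset Z$ is a closed cofibration and $\ad R\to Z$ is a Hurewicz fibration \cite{Str68}.
It remains to check the lifting property for $S^{m-1}\subset D^m$, $m\geq 0$.
This amounts to extending a section of $\ad R\times D^m$ from $(Z\times S^{m-1})\cup(A\times D^m)$ to $Z\times D^m$.
The fiber $G$ is a connected simple space, and the structure group is connected.
So the obstructions \cite[Chapter VI]{Whi78} lie in the cohomology groups with constant coefficients
\[
H^{q+1}((Z,A)\times(D^m,S^{m-1});\pi_q(G))\cong H^{q+1-m}(Z,A;\pi_q(G))\qquad(q\geq 1).
\]
By the universal coefficient theorem, the only ones which can be nonzero are
\[
\Hom(V,\pi_{r+m-1}(G))\qquad\text{and}\qquad\Ext(V,\pi_{r+m}(G)).
\]
Both vanish by \eqref{finite}.
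Indeed, a finitely generated abelian group has no nonzero divisible subgroup, and the second group is a $\Q$-vector space annihilated by the order of $\pi_{r+m}(G)$.
\end{proof}

\section{$A_n$-types of gauge groups}\label{types}
Let $\Zh=\prod_p\Z_p$ be the product of the rings of $p$-adic integers.
It is torsion free, and $\Z/m\Z\to\Zh/m\Zh$ is bijective for every $m\geq 1$.
Hence $\Zh/\Z$ is a $\Q$-vector space by the snake lemma.

\begin{prp}\label{moore}
Suppose $(N,k)=(N,k')$.
Then there are a CW complex $Z$, containing a wedge $X\vee X'\vee Y$ of three $r$-spheres as a subcomplex, and a principal $G$-bundle $R$ over $Z$ such that
\begin{enumerate}
\item
$R|_X\cong P_k$, $R|_{X'}\cong P_{k'}$ and $R|_Y\cong P_N$,
\item
$H_*(Z,X\vee Y)$ and $H_*(Z,X'\vee Y)$ are $\Q$-vector spaces concentrated in degree $r$.
\end{enumerate}
\end{prp}
\begin{proof}
First we solve the equation
\begin{equation}\label{unit}
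k'=ku+Nw,\qquad u\in\Zh^\times,\quad w\in\Zh.
\end{equation}
It suffices to do this in each $\Z_p$.
If $N$ divides $k$ in $\Z_p$, then it divides $k'-k$, and we can take $u=1$.
Otherwise $k$ and $k'$ have the same $p$-adic valuation, namely that of $(N,k)$, and we can take $u=k'/k$ and $w=0$.

Define $\phi:\Zh^2\to\Zh$ by $\phi(x,y)=kx+Ny$, and put $\Lambda=\phi^{-1}(\Z)$.
This group contains
\[
a=(1,0),\qquad a'=(u,w),\qquad b=(0,1),
\]
on which $\phi$ takes the values $k$, $k'$ and $N$.
Let $e$ be either $a$ or $a'$.
Since $u$ is a unit, $\{e,b\}$ is a basis of $\Zh^2$ over $\Zh$.
Thus $e$ and $b$ are linearly independent over $\Z$, and
\begin{equation}\label{quotient}
\Lambda/(\Z e\oplus\Z b)=\ker\bigl((\Zh/\Z)e\oplus(\Zh/\Z)b\xrightarrow{\ \phi\ }\Zh/\Z\bigr).
\end{equation}
This is a $\Q$-vector space, being the kernel of a homomorphism of $\Q$-vector spaces.

We take for $Z$ a Moore space of type $(\Lambda,r)$.
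Choose a surjection $F\to\Lambda$ from a free abelian group which sends three distinct basis elements to $a$, $a'$ and $b$.
Form a wedge of $r$-spheres indexed by the basis of $F$, and call these three spheres $X$, $X'$ and $Y$.
The $r$-th homotopy group of the wedge is $F$.
Let $Z$ be obtained by attaching $(r+1)$-cells along a basis of $\ker(F\to\Lambda)$.
Then the reduced homology of $Z$ is $\Lambda$ in degree $r$, and (2) follows from the exact sequences of the pairs, the independence of $e$ and $b$, and \eqref{quotient}.

The composite $F\to\Lambda\xrightarrow{\phi}\Z$ is realized by a map from the wedge to $S^r$.
This map kills the attaching maps, so it extends to $\Phi:Z\to S^r$.
Its degrees on $X$, $X'$ and $Y$ are $k$, $k'$ and $N$.
Hence $R=\Phi^*P_1$ satisfies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Take $Z$ and $R$ as in Proposition \ref{moore}.
Choose the basepoint of $R$ so that the isomorphism $R|_Y\cong P_N$ is pointed, and put
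\[
H=\G(R|_X)\cong\G(P_k),\qquad H'=\G(R|_{X'})\cong\G(P_{k'}),\qquad K=\G(R|_Y).
\]
The gauge group over a wedge is the fiber product of the gauge groups over the summands, taken along $\ev$.
So, by Lemma \ref{restriction}, the restriction homomorphisms
\[
H\times_GK\xleftarrow{\ \res\ }\G(R)\xrightarrow{\ \res'\ }H'\times_GK
\]
are acyclic fibrations.

Let $s:G\to K$ be given by Lemma \ref{section}.
The formula
\[
\sigma_i(\rho;x_1,\ldots,x_i)=\bigl(x_1\cdots x_i,\ s_i(\rho;\ev(x_1),\ldots,\ev(x_i))\bigr)
\]
defines an $A_n$-map $\sigma:H\to H\times_GK$, because both coordinates are $A_n$-maps and they have the same image under $\ev$.
By Lemma \ref{lifting}, it lifts through $\res$ to an $A_n$-map $\tilde\sigma:H\to\G(R)$.
Composing $\tilde\sigma$ with the restriction homomorphism $\G(R)\to H'$, we obtain an $A_n$-map $f:H\to H'$.

To see that $f_1$ is a homotopy equivalence, consider the subspace
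\[
T=\{\,\xi\in\G(R)\mid \xi|_Y=s_1(\ev(\xi))\,\}.
\]
In the following diagram, the upper maps are the restrictions to $X$ and $X'$, the map $T\to\G(R)$ is the inclusion, and both squares are pullbacks.
\[
\xymatrix@C=4em{
H \ar[d]_-{(\mathrm{id},\,s_1\circ\ev)} & T \ar[l] \ar[r] \ar[d] & H' \ar[d]^-{(\mathrm{id},\,s_1\circ\ev)} \\
H\times_GK & \G(R) \ar[l]_-{\res} \ar[r]^-{\res'} & H'\times_GK
}
\]
Hence $T\to H$ and $T\to H'$ are weak equivalences.
The left vertical map is $\sigma_1$, so $\tilde\sigma_1$ takes values in $T$ and is a section of $T\to H$.
It follows that $f_1$, which is the composite $H\xrightarrow{\tilde\sigma_1}T\to H'$, is a weak equivalence.
Since $H$ and $H'$ are well-pointed and of CW homotopy type, $f_1$ is a pointed homotopy equivalence.
Therefore $f$ is an $A_n$-equivalence.
\end{proof}

\begin{rem}
Each hypothesis enters at one place: the bound on $r$ in Lemma \ref{restriction}, the $A_n$-triviality in Lemma \ref{section}, and the equality $(N,k)=(N,k')$ in \eqref{unit}.
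The last of these explains the use of $\Zh$.
Over $\Z$, the equation \eqref{unit} could be solved only for $k'\equiv\pm k\pmod N$.
\end{rem}

\end{document}
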